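\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=22mm]{geometry}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}
\newtheorem{ex}[tw]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\St}{\mathsf S}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Ground states of the biharmonic NLS]{Sharp asymptotics, limit profile and axial symmetry of ground states of the biharmonic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
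We study ground states of $\Delta^2u+2\Delta u+(1+\eps)u=|u|^{p-2}u$ in $\R^N$ for $2<p<2(N+1)/(N-1)$. In this range Lenzmann and Weth proved that they are not radial for small $\eps$. We find the exact asymptotics of their energy and mass as $\eps\to0$, and we prove that they are plane waves with a needle-shaped envelope which solves an anisotropic limit equation. As a consequence, all symmetries of a ground state preserve one line. In dimensions two and three, for $p$ near the upper end of the range, we show that ground states are exactly axially symmetric.
\end{abstract}

\tableofcontents

\section{Introduction}

It is a classical fact that ground states of the second order nonlinear Schr\"odinger equation are radially symmetric. The situation changes when fourth order dispersion is added, as in the optical models of \cite{FIP,KS}. Consider the equation
\begin{equation}\label{eq}
\Delta^2u+2\Delta u+(1+\eps)u=|u|^{p-2}u\quad\text{in }\R^N,\qquad N\ge2,\quad\eps>0.
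\end{equation}
Its ground states are the suitably normalized minimizers of
\begin{equation}\label{R}
R_\eps(p):=\inf_{u\in H^2(\R^N)\setminus\{0\}}\frac{\|(1+\Delta)u\|_2^2+\eps\|u\|_2^2}{\|u\|_p^2}.
\end{equation}
The symbol $(|\xi|^2-1)^2+\eps$ is minimal on the whole unit sphere, so it does not single out a frequency at which a ground state should oscillate.

Lenzmann and Weth \cite{LW} discovered that symmetry is indeed broken. Let $q=2(N+1)/(N-1)$ be the Stein--Tomas exponent. They proved that ground states are not radial if $2<p<q$ and $\eps$ is small. For $p\ge q$ they found the exact asymptotics of $R_\eps(p)$ as $\eps\to0$. For $p<q$, that is, in the range of symmetry breaking, they obtained only the order of magnitude,
\[
R_\eps(p)\asymp\eps^{1-\theta/2},\qquad\theta=(N+1)\Big(\frac12-\frac1p\Big).
\]
Their argument compares energies and does not tell what replaces the radial shape.

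Existence and stability of standing waves with mixed dispersion were studied in \cite{BCDN}. Minimizers of prescribed mass were investigated by Fern\'andez, Jeanjean, Mandel and Mari\c s \cite{FJMM}. Mandel and Oliveira e Silva \cite{MO} extended the symmetry breaking to block-radial classes and showed that the Fourier transform of a ground state concentrates near the unit sphere. As far as we know, three questions have remained open for $p<q$. Does $\eps^{\theta/2-1}R_\eps(p)$ converge? What is the shape of the ground states? Which symmetries do they keep?

In this paper we answer the first two questions for all $N\ge2$ and all $p\in(2,q)$. We identify the limit, and we prove that after an isometry a ground state is asymptotically a multiple of
\[
\re\Big(e^{ix_N}A\big(\eps^{1/4}x',\tfrac12\eps^{1/2}x_N\big)\Big),
\]
where $A=A(y,t)$ is a ground state of
\begin{equation}\label{lim}
(i\partial_t+\Delta_y)^2A+A=|A|^{p-2}A\quad\text{in }\R^{N-1}\times\R .
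\end{equation}
For $N=2$ and $p=4$ this is a stationary form of the amplitude equation of Newell, Whitehead and Segel \cite{NW,Se}. Concerning the third question, we show in the whole range that the symmetry group of a ground state is contained in a copy of $O(N-1)\times O(1)$. We also show that it contains $O(N-1)$ if $N\in\{2,3\}$ and $p$ is close to $q$. We do not prove axial symmetry for the other values of $N$ and $p$.

Our approach is related to the work of Christ and Shao \cite{CS} and of Frank, Lieb and Sabin \cite{FLS} on the endpoint Stein--Tomas inequality. There, concentration at two antipodal points is the scenario that has to be excluded, and it produces the same average of $|\cos|^p$ that appears below. We use the bilinear restriction theorem of Tao \cite{Tao} and the Whitney decomposition of \cite{TVV}, as is done for refined Strichartz inequalities in \cite{BV,FLS}. Below the endpoint, this decomposition selects a single scale.

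The paper has two further sections. The second one fixes the notation, introduces the limit problem and recalls the results from restriction theory that we need. The third one contains the main results. It treats first the asymptotics of ground states, then functions invariant under a group, and finally axial symmetry.

\section{Preliminaries}

\subsection{Ground states and rescaling}

Throughout the paper $d=N-1$ and $2<p<q$. We put $\theta_r=(N+1)(\frac12-\frac1r)$, so that $\theta=\theta_p\in(0,1)$ and $\frac1r=\frac{1-\theta_r}2+\frac{\theta_r}q$. The Fourier transform is unitary. For a set $\Sigma\subseteq\R^N$ we denote by $v_\Sigma$ the function with Fourier transform $1_\Sigma\hat v$.

\begin{tw}[{\cite[Theorems 1.1 and 1.3]{LW}}]\label{LW}
The infimum \eqref{R} is attained, and every minimizer is a constant multiple of a real function. Moreover, there is $c>0$ such that $R_\eps(q)\ge c\sqrt\eps$ for all small $\eps$.
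\end{tw}

A \emph{ground state} is a real minimizer $u$ which solves \eqref{eq}. For such $u$ the numerator in \eqref{R} equals $R_\eps(p)^{p/(p-2)}$.

We write $\delta=\sqrt\eps$ and always take $\delta$ small. The numerator in \eqref{R} is $\eps\|u\|_{(\delta)}^2$, where
\[
\|v\|_{(\delta)}^2:=\int\big(1+\delta^{-2}(|\xi|^2-1)^2\big)|\hat v|^2\,d\xi .
\]
The corresponding real scalar product is $\langle\cdot,\cdot\rangle_{(\delta)}$. Let $Dx=(\sqrt\delta\,x',\delta x_N/2)$ and $J=\det D=\frac12\delta^{(N+1)/2}$. We set
\[
\cR_\delta v:=J^{-1/2}\,v\circ D^{-1},\qquad[v]_r:=\|\cR_\delta v\|_r=J^{\frac1r-\frac12}\|v\|_r .
\]
The variables of $\cR_\delta v$ are called $(y,t)$, and the dual variables are $\zeta=(\eta,\tau)$. The norms $[\,\cdot\,]_r$ are invariant under isometries of $\R^N$. If $\Lambda_\delta$ is the supremum of $[v]_p$ over real $v$ with $\|v\|_{(\delta)}=1$, then
\begin{equation}\label{RL}
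R_\eps(p)=\eps J^{\frac2p-1}\Lambda_\delta^{-2}.
\end{equation}

Let $\Sigma_K=\{\xi:||\xi|^2-1|\le K\delta\}$. We have $[v]_2\le\|v\|_{(\delta)}$ and $[v-v_{\Sigma_K}]_2\le K^{-1}\|v\|_{(\delta)}$, while Theorem \ref{LW} gives $[v]_q\le C\|v\|_{(\delta)}$. Hence, by H\"older's inequality,
\begin{equation}\label{ST}
[v]_r\le C\|v\|_{(\delta)},\qquad[v-v_{\Sigma_K}]_r\le CK^{\theta_r-1}\|v\|_{(\delta)}\qquad(2\le r\le q).
\end{equation}

\subsection{The limit problem}

Let $P=i\partial_t+\Delta_y$. We consider the real Hilbert space $\X$ of complex functions $A$ on $\R^d\times\R$ with
\[
\|A\|_\X^2:=\|A\|_2^2+\|PA\|_2^2=\int\big(1+(\tau+|\eta|^2)^2\big)|\hat A|^2\,d\zeta<\infty .
\]
The functions with compactly supported Fourier transform form a dense subspace $\X_c$. We define
\[
S_p:=\inf_{A\in\X\setminus\{0\}}\frac{\|A\|_\X^2}{\|A\|_p^2},\qquad m_r:=\frac1{2\pi}\int_0^{2\pi}|\cos\vartheta|^r\,d\vartheta,\qquad\kappa_r:=2^{r/2}m_r .
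\]
A \emph{ground state of \eqref{lim}} is a minimizer for $S_p$ which solves \eqref{lim}.

To an envelope $A$ we attach the real functions
\[
W_\delta A:=\sqrt2\,\re(e^{2it/\delta}A),\qquad\Pi_\delta A:=\cR_\delta^{-1}W_\delta A=\sqrt{2J}\,\re\big(e^{ix_N}A(Dx)\big).
\]
Conversely, the \emph{amplitude} of a function $v$ is $\cA_\delta v:=\sqrt2\,e^{-2it/\delta}\cR_\delta v$. Its Fourier transform is $\sqrt{2J}\,\hat v(e_N+D\zeta)$, and
\begin{equation}\label{symb}
\delta^{-1}\big(|e_N+D\zeta|^2-1\big)=\tau+|\eta|^2+\delta\tau^2/4 .
\end{equation}

We shall use the following averaging principle. Suppose that $\Psi(\vartheta,y,t)$ is measurable, continuous and $2\pi$-periodic in $\vartheta$, and that $\sup_\vartheta|\Psi|$ is integrable. Then
\begin{equation}\label{avg}
\lim_{\delta\to0}\int\Psi(2t/\delta,y,t)\,dy\,dt=\frac1{2\pi}\int\!\!\int_0^{2\pi}\Psi\,d\vartheta\,dy\,dt .
\end{equation}
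For trigonometric polynomials in $\vartheta$ this is the Riemann--Lebesgue lemma, and the general case follows by taking Fej\'er means. The averages that we need are
\begin{equation}\label{cos}
\frac1{2\pi}\int_0^{2\pi}\big|\sqrt2\re(e^{i\vartheta}z)\big|^r\,d\vartheta=\kappa_r|z|^r\qquad(z\in\mathbb C)
\end{equation}
and the first two derivatives of this identity in $z$.

By \eqref{symb}, \eqref{avg} and \eqref{cos}, as $\delta\to0$ we have
\begin{equation}\label{test}
\|\Pi_\delta B\|_{(\delta)}\to\|B\|_\X\quad(B\in\X_c),\qquad[\Pi_\delta A]_r^r\to\kappa_r\|A\|_r^r\quad(A\in L^r).
\end{equation}
Together with \eqref{ST} this shows that $\X\hookrightarrow L^r$ for $2\le r\le q$. In particular $S_p>0$.

\subsection{Profiles}

When a sequence $\delta_n\to0$ is given, we write $\cA_n,\Pi_n,\|\cdot\|_{(n)}$, and so on.

\begin{defi}
Let $v_n$ be real functions with $\|v_n\|_{(n)}\le1$. We say that $(v_n)$ has \emph{profile} $A$ if $\cA_nv_n\rightharpoonup A$ weakly in $L^2$.
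\end{defi}

Every such sequence has a subsequence with a profile. By \eqref{symb},
\begin{equation}\label{weak}
\langle v_n,\Pi_nB\rangle_{(n)}\to\langle A,B\rangle_\X\qquad(B\in\X_c).
\end{equation}
In view of \eqref{test}, this implies $A\in\X$ and $\|A\|_\X\le1$.

For a unit vector $e$ we introduce the Knapp box
\[
\Theta_{K,M}(e):=\{\xi\in\Sigma_K:\ \xi\cdot e>0,\ |\xi-(\xi\cdot e)e|\le M\sqrt\delta\}.
\]
Its measure is at most $C(K,M)J$.

\begin{lem}\label{loc}
Suppose that $(v_n)$ has profile $A$.
\begin{enumerate}[(i)]
\item Let $\Theta=\Theta_{K,M}(e_N)$. Then $\cA_n((v_n)_\Theta)$ converges boundedly and pointwise to $A_Z$, where $Z=\{|\eta|\le M,\ |\tau+|\eta|^2|\le K\}$.
\item We have $\cR_nv_n-W_nA\to0$ in $L^r_{\rm loc}$ for $2\le r<q$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $Z_n=D^{-1}(\Theta-e_N)$ lie in a fixed ball. By \eqref{symb} their indicator functions converge almost everywhere, hence in $L^2$, to $1_Z$. This gives (i).

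For (ii), take $M=K^2$ and split $v_n$ according to its frequencies. The part outside $\Sigma_K$ has $L^2$ norm at most $1/K$. The part in $\Theta\cup(-\Theta)$ is handled by (i). The remaining set is a disjoint union of sets $\Xi_1,\dots,\Xi_d\subseteq\Sigma_K$ such that $|\xi_j|>K^2\sqrt{\delta/d}$ on $\Xi_j$. Every line parallel to the $j$th axis meets $\Xi_j$ in a set of length at most $C\sqrt\delta/K$. We apply the Cauchy--Schwarz inequality in $\xi_j$ and Plancherel's theorem in the other variables, and obtain
\[
\int_{|x_j|\le L/\sqrt\delta}|(v_n)_{\Xi_j}|^2\,dx\le CL/K .
\]
Consequently, on the ball $B_L$ of radius $L$,
\[
\limsup_n\|\cR_nv_n-W_nA\|_{L^2(B_L)}\le K^{-1}+C(L/K)^{1/2}+\sqrt2\,\|A-A_Z\|_2 .
\]
Letting $K\to\infty$ we get (ii) for $r=2$. Both sequences are bounded in $L^q$, so the other exponents follow.
\end{proof}

For $a,b\in\R^d$ let
\[
T_{a,b}A(y,t):=e^{-i(b\cdot y+|b|^2t)}A(y+a+2bt,t).
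\]
Let $\mathcal G$ be the group generated by these maps, the translations in $t$ and the constant phase factors. It acts isometrically on $\X$ and on every $L^r$.

\begin{lem}\label{sym}
Suppose that $(v_n)$ has profile $A$. For $a,b\in\R^d$ let
\[
g^{a,b}_n(x)=e^{\sqrt{\delta_n}M_b}x+(a/\sqrt{\delta_n},0),\qquad\text{where }M_bx=(x_Nb,-b\cdot x').
\]
If $(a_n,b_n)\to(a,b)$, then $(v_n\circ g_n^{a_n,b_n})$ has profile $T_{a,b}A$. Moreover, for every $\gamma\in\mathcal G$ there are isometries $g_n$ such that $(v_n\circ g_n)$ has profile $\gamma A$.
\end{lem}

\begin{proof}
Translating $v$ by $(a/\sqrt\delta,c)$ changes its amplitude to $e^{ic}\cA_\delta v(y+a,t+\delta c/2)$. In the limit this produces all translations and all phase factors. Composing $v$ with $O=e^{\sqrt\delta M_b}$ composes $\widehat{\cA_\delta v}$ with the volume preserving affine map
\[
\zeta\mapsto D^{-1}\big(O(e_N+D\zeta)-e_N\big).
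\]
As $\delta\to0$, this map tends to $(\eta,\tau)\mapsto(\eta+b,\tau-2b\cdot\eta-|b|^2)$, locally uniformly in $\zeta$ and $b$. The limit map is the action of $T_{0,b}$ on the Fourier side.
\end{proof}

\subsection{Results from restriction theory}

Let $\Phi(\eta)=\sqrt{1-|\eta|^2}$ and $\mathcal Eg(x)=\int e^{i(x'\cdot\eta+x_N\Phi(\eta))}g(\eta)\,d\eta$. Two dyadic cubes in $\R^d$ of equal side are \emph{adjacent} if their closures meet. We write $Q\sim Q'$ if they are not adjacent but their parents are. The next statement is Tao's theorem for elliptic surfaces \cite[Theorem 1.1 and Section 9]{Tao}, after the parabolic rescaling of \cite{TVV}.

\begin{tw}\label{tao}
Let $r>2(N+2)/N$. There are $\rho_0\in(0,\frac14)$ and $C$ with the following property. If $Q\sim Q'$ have side $\rho$, and $g,g'$ are supported in $Q\cap\{|\eta|\le\rho_0\}$ and $Q'\cap\{|\eta|\le\rho_0\}$ respectively, then
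\[
\|\mathcal Eg\,\mathcal Eg'\|_{r/2}\le C\rho^{2\theta_r-2}\|g\|_2\|g'\|_2 .
\]
\end{tw}

We also need almost orthogonality, as in \cite[Lemma 6.1]{TVV}. Suppose that $\hat F_j$ is supported in $Q_j\times\R$, where the doubles of the cubes $Q_j$ have bounded overlap. Then, for $1<s<\infty$ and $s_*=\min\{s,s'\}$,
\begin{equation}\label{orth}
\Big\|\sum_jF_j\Big\|_s\le C\Big(\sum_j\|F_j\|_s^{s_*}\Big)^{1/s_*}.
\end{equation}
Indeed, let $\chi_j$ be smooth cutoffs adapted to $Q_j$. The operator $(F_j)\mapsto\sum\chi_j(-i\nabla')F_j$ maps $\ell^1(L^1)$ to $L^1$, $\ell^2(L^2)$ to $L^2$ and $\ell^1(L^\infty)$ to $L^\infty$, and we interpolate.

The last result is used only in Subsection \ref{axial}. Let $\St$ be the best constant in the Strichartz inequality $\|e^{it\Delta}f\|_{L^q(\R^{d+1})}\le\St\|f\|_{L^2(\R^d)}$. Put
\[
G(y)=\pi^{-d/4}e^{-|y|^2/2},\qquad U=e^{it\Delta}G,\qquad\cS_\lambda A(y,t)=\lambda^{d/4}A(\sqrt\lambda\,y,\lambda t).
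\]
The dilations $\cS_\lambda$ preserve the $L^q$ norm. For $r>2$ let
\[
\cH^r_A(\psi):=\frac1r\frac{d^2}{ds^2}\Big|_{s=0}\|A+s\psi\|_r^r=\int|A|^{r-2}\Big(|\psi|^2+(r-2)\frac{(\re\bar A\psi)^2}{|A|^2}\Big).
\]

\begin{tw}\label{gauss}
Let $d\in\{1,2\}$.
\begin{enumerate}[(i)]
\item We have $\|U\|_q=\St$. If $\|f_k\|_2=1$ and $\|e^{it\Delta}f_k\|_q\to\St$, then along a subsequence there are $\gamma_k\in\mathcal G$ and $\lambda_k>0$ such that $\cS_{\lambda_k}\gamma_ke^{it\Delta}f_k\to U$ in $L^q$.
\item If $h\in L^2(\R^d)\setminus\{0\}$ is orthogonal to $G$, $|y|^2G$ and $y_1G,\dots,y_dG$ in the complex scalar product, then $\cH^q_U(e^{it\Delta}h)<\St^q\|h\|_2^2$.
\end{enumerate}
\end{tw}

Part (i) combines the classification of maximizers \cite{Fo,HZ} with the precompactness of maximizing sequences modulo symmetries \cite{Ku,Sh}. Part (ii) is due to Duyckaerts, Merle and Roudenko \cite{DMR}; see also \cite{GN}.

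\section{Main Results}

\subsection{Asymptotics and shape of ground states}

We begin with the central result of the paper.

\begin{tw}\label{main}
Let $N\ge2$ and $2<p<q$. Then $S_p$ is attained, and
\begin{equation}\label{asym}
\lim_{\eps\to0}\eps^{\theta/2-1}R_\eps(p)=\mathsf C_p:=(2m_p)^{-2/p}S_p .
\end{equation}
Moreover, let $u_n$ be ground states of \eqref{eq} with $\eps=\eps_n\to0$. Then, along a subsequence, there are isometries $g_n$ of $\R^N$ and a ground state $A$ of \eqref{lim} such that
\begin{equation}\label{shape}
u_n(g_nx)=\Big(\frac{\eps_n}{2m_p}\Big)^{\frac1{p-2}}\re\Big(e^{ix_N}A\big(\eps_n^{1/4}x',\tfrac12\eps_n^{1/2}x_N\big)\Big)+\varrho_n(x),
\end{equation}
where $\|\varrho_n\|_r=o(\|u_n\|_r)$ for every $r\in[2,q]$. Finally, ground states $u_\eps$ of \eqref{eq} satisfy
\begin{equation}\label{mass}
\|u_\eps\|_2^2=\Big(1-\frac\theta2+o(1)\Big)\mathsf C_p^{\frac p{p-2}}\,\eps^{\frac2{p-2}-\frac{N+1}4}\qquad\text{as }\eps\to0 .
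\end{equation}
\end{tw}

The proof rests on two auxiliary results. The first plays the role of Lions' vanishing lemma \cite{Li2}, with balls replaced by Knapp boxes of all directions.

\begin{lem}\label{van}
Let $\delta_n\to0$, and let $v_n$ be real functions with $\|v_n\|_{(n)}\le1$ and $\inf_n[v_n]_p>0$. Then there are isometries $g_n$ such that a subsequence of $(v_n\circ g_n)$ has a nonzero profile.
\end{lem}

\begin{proof}
We omit the index $n$, which is taken large. Positive constants $c,C$ do not depend on it. Fix $r$ with $2(N+2)/N<r<q$.

\emph{Step 1: reduction to a cap.} By \eqref{ST} and interpolation, $[v]_r\ge c$. By \eqref{ST} again, we can fix $K$ so that $z=v_{\Sigma_K}$ satisfies $[z]_r\ge c/2$. Take a finite smooth partition of unity near the unit sphere, subordinate to balls of radius $\rho_0$ centred on the sphere. For one of its members $\chi$, the function $u=\chi(-i\nabla)z$ satisfies
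\[
\|u\|_r^2\ge c_1\delta^{\theta_r},\qquad\|u\|_2\le1 .
\]
After a rotation, $\hat u$ is supported in $\{|\xi'|\le\rho_0,\ |\xi_N-\Phi(\xi')|\le K\delta\}$.

\emph{Step 2: selection of the scale.} For a dyadic cube $Q\subset\R^d$ write $u_Q=u_{Q\times\R}$. With $g_s(\eta)=\hat u(\eta,\Phi(\eta)+s)$ we have
\[
u_Q(x)=(2\pi)^{-N/2}\int_{-K\delta}^{K\delta}e^{isx_N}\mathcal E(1_Qg_s)(x)\,ds .
\]
Hence Theorem \ref{tao}, Minkowski's inequality and the Cauchy--Schwarz inequality give, for $Q\sim Q'$ of side $\rho$,
\begin{equation}\label{bil}
\|u_Qu_{Q'}\|_{r/2}\le CK\delta\rho^{2\theta_r-2}\|u_Q\|_2\|u_{Q'}\|_2 .
\end{equation}
Let $L\ge1$, and let $\rho_1$ be the dyadic number in $[L\sqrt\delta,2L\sqrt\delta)$. Any two points of $\R^d$ lie either in adjacent cubes of side $\rho_1$, or in a unique pair $Q\sim Q'$ of side at least $\rho_1$. Therefore
\[
u^2=\sum_{\rho\ge\rho_1}\ \sum_{Q\sim Q'\text{ of side }\rho}u_Qu_{Q'}+\sum_{Q\text{ of side }\rho_1}F_Q,\qquad F_Q:=u_Q\sum_{Q'\text{ adjacent to }Q}u_{Q'} .
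\]
Each cube has a bounded number of partners, and $\theta_r<1$. So, by \eqref{bil}, the first sum has $L^{r/2}$ norm at most $CK\delta^{\theta_r}L^{2\theta_r-2}$. We fix $L$ so large that this is below $c_1\delta^{\theta_r}/2$.

\emph{Step 3: selection of one box.} From now on all cubes have side $\rho_1$. By Step 2, $\|\sum F_Q\|_{r/2}\ge c_1\delta^{\theta_r}/2$. The Fourier transform of $F_Q$ is supported in $(Q+3Q)\times\R$, where $3Q$ is the concentric triple of $Q$. Thus \eqref{orth} with $s=r/2$ and H\"older's inequality yield
\[
\sum_Q[u_Q]_r^{2s_*}\ge c,\qquad s_*>1 .
\]
The support of $\hat u_Q$ lies in a box $\Theta=\Theta_{K,M}(e)$, where $e$ is the point of the sphere above the centre of $Q$ and $M$ is fixed. The Hausdorff--Young inequality then gives $[u_Q]_r\le C\|u_Q\|_2$, so that $\sum_Q[u_Q]_r^2\le C$. It follows that $[u_Q]_r\ge c$ for some $Q$.

For this cube, $u_Q$ is obtained from $v_\Theta$ by applying the multipliers $\chi$ and $1_{Q\times\R}$. Both are bounded on $L^r$, uniformly in $Q$. Hence $[v_\Theta]_r\ge c$. Since $[v_\Theta]_2\le1$, we conclude that $[v_\Theta]_\infty\ge c$. After an isometry we may assume that $e=e_N$ and $|\cA_\delta(v_\Theta)(0)|\ge c$. By Lemma \ref{loc}(i), the profile of any subsequence is nonzero.
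\end{proof}

For a closed subgroup $\Gamma\subseteq O(N)$, let $\Lambda^\Gamma_\delta$ be defined as $\Lambda_\delta$, but with $\Gamma$-invariant functions only. We also put
\begin{equation}\label{Lam}
\Lambda:=\kappa_p^{1/p}S_p^{-1/2},\qquad\text{so that}\qquad\kappa_p\|A\|_p^p\le\Lambda^p\|A\|_\X^p\quad(A\in\X).
\end{equation}

\begin{prop}\label{EL}
Let $\delta_n\to0$. Let $v_n$ be real and $\Gamma$-invariant, with $\|v_n\|_{(n)}=1$, and suppose that $[v_n]_p$ and $\Lambda^\Gamma_{\delta_n}$ have the same limit $\lambda$. If $g_n$ are isometries and $(v_n\circ g_n)$ has profile $A\ne0$, then
\[
\lambda^p\|A\|_\X^2=\kappa_p\|A\|_p^p,\qquad\text{and hence}\qquad\lambda^p\le\Lambda^p\|A\|_\X^{p-2}.
\]
\end{prop}

\begin{proof}
Let $\phi_n$ be real and $\Gamma$-invariant, with $\|\phi_n\|_{(n)}$ bounded. We expand both sides of
\[
[v_n+s\phi_n]_p^p\le(\Lambda^\Gamma_{\delta_n})^p\|v_n+s\phi_n\|_{(n)}^p
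\]
to first order in $s$. By \eqref{ST} and $p>2$, the remainders are $O(s^2)$, uniformly in $n$. Letting $n\to\infty$ and then $s\to0^\pm$, we get
\begin{equation}\label{aEL}
\int|\cR_nv_n|^{p-2}\cR_nv_n\,\cR_n\phi_n-\lambda^p\langle v_n,\phi_n\rangle_{(n)}\to0 .
\end{equation}
Both terms are unchanged when $\phi_n$ is replaced by its average over $\Gamma$. So \eqref{aEL} holds without the invariance of $\phi_n$. Both terms are also invariant under isometries, and therefore we may replace $v_n$ by $v_n\circ g_n$.

Take $\phi_n=\Pi_nB$ with $B\in\X_c$. Then $|\cR_n\phi_n|\le\sqrt2|B|\in L^p$. By \eqref{ST} and Lemma \ref{loc}(ii), replacing $\cR_n(v_n\circ g_n)$ by $W_nA$ changes the integral by $o(1)$. Now \eqref{avg}, the first derivative of \eqref{cos}, and \eqref{weak} give
\[
\kappa_p\re\int|A|^{p-2}A\bar B=\lambda^p\langle A,B\rangle_\X .
\]
It remains to let $B\to A$ in $\X$ and to use \eqref{Lam}.
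\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{test}, $\liminf_{\delta\to0}\Lambda_\delta\ge\Lambda$. Put $v_n=u_n/\|u_n\|_{(n)}$, and pass to a subsequence along which $[v_n]_p=\Lambda_{\delta_n}\to\lambda$. Then $\lambda\ge\Lambda$. By Lemma \ref{van} we may assume that $(v_n\circ g_n)$ has a profile $A_0\ne0$. Since $\|A_0\|_\X\le1$, Proposition \ref{EL} with the trivial group shows that $\lambda=\Lambda$, that $\|A_0\|_\X=1$, and that $A_0$ is a minimizer for $S_p$. The sequence $\eps_n$ was arbitrary, so $\Lambda_\delta\to\Lambda$. By \eqref{RL} this is \eqref{asym}.

For $B\in\X_c$, \eqref{test} and \eqref{weak} imply that $\|v_n\circ g_n-\Pi_nB\|_{(n)}\to\|A_0-B\|_\X$. We use \eqref{ST} and the bound $[\Pi_n(A_0-B)]_r\le\sqrt2\|A_0-B\|_r$, and let $B\to A_0$. This gives
\begin{equation}\label{strong}
[v_n\circ g_n-\Pi_nA_0]_r\to0\qquad(2\le r\le q).
\end{equation}
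We note for later use that this argument applies to every choice of $g_n$ for which the profile is nonzero.

The function $A=S_p^{p/(2p-4)}A_0$ is a ground state of \eqref{lim}. From $\eps_n\|u_n\|_{(n)}^2=R_{\eps_n}(p)^{p/(p-2)}$ and \eqref{asym} we compute
\[
\sqrt{2J}\,\|u_n\|_{(n)}=(1+o(1))\Big(\frac{\eps_n}{2m_p}\Big)^{\frac1{p-2}}S_p^{\frac p{2p-4}} .
\]
Together with \eqref{strong} and \eqref{test}, this proves \eqref{shape}.

Finally, the quotient defining $S_p$, evaluated at $A_0(sy,s^2t)$, is proportional to
\[
s^{-2\theta}\big(\|A_0\|_2^2+s^4\|PA_0\|_2^2\big).
\]
It is minimal at $s=1$, so $\|PA_0\|_2^2=\theta/2$. Since $\kappa_2=1$, \eqref{strong} yields $\|v_n\|_2^2\to\|A_0\|_2^2=1-\theta/2$, and \eqref{mass} follows.
\end{proof}

\begin{rem}
The lower bound in \cite[Theorem 1.3]{LW} has the constant $c_*^\theta$, where $c_*=\lim\eps^{-1/2}R_\eps(q)$. This constant is never sharp. Indeed, H\"older's inequality and the limit $\|v_n\|_2^2\to1-\theta/2$ give $\mathsf C_p\ge(1-\theta/2)^{\theta-1}c_*^\theta$.
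\end{rem}

\begin{rem}
Let $2<p<14/3$ if $N=2$, and $2<p<q$ if $N\ge3$. By \cite{FJMM}, as recalled in \cite[Section 1]{LW}, the energy minimizers of prescribed mass $m$ are ground states of \eqref{eq}, with $\eps\to0$ as $m\to0$. Thus \eqref{shape} describes them too, and \eqref{mass} determines the asymptotics of $\eps$ in terms of $m$.
\end{rem}

\subsection{Group invariant functions}

In this subsection we show which symmetries are impossible, and how much energy they cost.

\begin{cor}\label{line}
Let $N\ge2$ and $2<p<q$, and let $\eps$ be small enough. Then every ground state $u$ has a line in $\R^N$ that is invariant under all isometries $g$ with $u\circ g=\pm u$.
\end{cor}

\begin{proof}
By \eqref{strong}, the eigenvalues of the matrix
\[
\|u\|_2^{-2}\int_{|\xi|<2}\xi\otimes\xi\,|\hat u|^2\,d\xi
\]
tend to $1,0,\dots,0$ as $\eps\to0$. The matrix commutes with the linear part of every such $g$. So these linear parts preserve the eigenline of the largest eigenvalue. Moreover, the set where $u^2*e^{-|x|^2}$ is maximal is compact and invariant, so the centre of its smallest enclosing ball is fixed by every such $g$. We take the line through this point parallel to the eigenline.
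\end{proof}

For a closed subgroup $\Gamma\subseteq O(N)$, let $R^\Gamma_\eps(p)$ be the infimum \eqref{R} over real $\Gamma$-invariant functions. Let $n(\Gamma)\in\mathbb N\cup\{\infty\}$ be the smallest cardinality of a $\Gamma$-orbit in the set of lines through the origin.

\begin{tw}\label{group}
Let $N\ge2$ and $2<p<q$. For every closed subgroup $\Gamma\subseteq O(N)$,
\[
\liminf_{\eps\to0}\frac{R^\Gamma_\eps(p)}{R_\eps(p)}\ge n(\Gamma)^{1-2/p}.
\]
\end{tw}

The proof counts disjoint copies along an orbit. This is the device behind compact embeddings of invariant Sobolev spaces, see \cite{Li1} and \cite{Dy}. Here it is applied on the Fourier side.

\begin{proof}
We have to show that $\lambda:=\limsup\Lambda^\Gamma_\delta\le\Lambda\,n(\Gamma)^{1/p-1/2}$. Assume that $\lambda>0$. By Lemma \ref{van} there are $v_n$, $g_n$ and $A\ne0$ as in Proposition \ref{EL}. We may suppose that the linear parts of $g_n$ converge to some $O$.

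Let $k\le n(\Gamma)$ be finite. Choose $\gamma_1,\dots,\gamma_k\in\Gamma$ such that the vectors $\gamma_jOe_N$ span distinct lines. For $B\in\X_c$ put $\phi_n^j=(\Pi_nB)\circ g_n^{-1}\circ\gamma_j^{-1}$. The Fourier transform of $\phi_n^j$ is supported within distance $o(1)$ of $\pm\gamma_jOe_N$. Hence these $k$ functions are orthogonal for large $n$. Their norms tend to $\|B\|_\X$, and the invariance of $v_n$ gives $\langle v_n,\phi^j_n\rangle_{(n)}\to\langle A,B\rangle_\X$.

By Bessel's inequality, $k\langle A,B\rangle_\X^2\le\|B\|_\X^2$. Therefore $k\|A\|_\X^2\le1$, and Proposition \ref{EL} yields $\lambda\le\Lambda k^{1/p-1/2}$.
\end{proof}

\begin{ex}
For the group of rotations of a regular $m$-gon in the plane, $n(\Gamma)=m$ if $m$ is odd and $n(\Gamma)=m/2$ if $m$ is even. For $O(N)$, and for $O(k)\times O(N-k)$ with $2\le k\le N-2$, we have $n(\Gamma)=\infty$. These are the classes considered in \cite{LW} and \cite{MO}.
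\end{ex}

\subsection{Axial symmetry}\label{axial}

We call a function \emph{axially symmetric} if, after an isometry, it depends only on $|x'|$ and $x_N$.

\begin{tw}\label{ax}
Let $N\in\{2,3\}$. There is $p_0<q$ such that for every $p\in(p_0,q)$ there is $\eps_0>0$ with the following property: all ground states of \eqref{eq} with $\eps<\eps_0$ are axially symmetric.
\end{tw}

By Corollary \ref{line}, for small $\eps$ the symmetry group of such a ground state is $O(N-1)$ or $O(N-1)\times O(1)$. The proof uses two lemmas about the limit problem as $p\uparrow q$.

Every $A\in\X$ can be written as $\cS_\lambda A(t)=e^{it\Delta}f(t)$, and then
\begin{equation}\label{ft}
\|A\|_\X^2=\int_\R\Big(\lambda\|f(t)\|_2^2+\lambda^{-1}\|f'(t)\|_2^2\Big)dt\ge2\|f(0)\|_2^2 .
\end{equation}
We fix $\beta\in C_c^\infty(\R)$ with $\beta\ge0$ and $\int\beta=1$.

\begin{lem}\label{near}
Let $d\in\{1,2\}$ and $p_k\uparrow q$. Let $A_k$ be minimizers for $S_{p_k}$ with $\|A_k\|_\X=1$. Then $\|A_k\|_{p_k}\to\St/\sqrt2$. Moreover, along a subsequence there are $\gamma_k\in\mathcal G$ and $\lambda_k\to0$ such that $\sqrt2\,\cS_{\lambda_k}\gamma_kA_k\to U$ in $L^q$.
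\end{lem}

\begin{proof}
For $\|\phi\|_{q'}=1$ and $s\in\R$ let $\phi_s=\int e^{-ist}e^{-it\Delta}\phi(t)\,dt$. By the dual Strichartz inequality, $\|\phi_s\|_2\le\St$. Plancherel's theorem in $t$ and \eqref{ft} with $\lambda=1$ give
\begin{equation}\label{dual}
\Big|\int A\bar\phi\,\Big|^2\le\|A\|_\X^2\,\frac1{2\pi}\int_\R\frac{\|\phi_s\|_2^2}{1+s^2}\,ds\le\frac{\St^2}2\|A\|_\X^2 .
\end{equation}
Hence $\|A_k\|_{p_k}\le\|A_k\|_q^{\theta_{p_k}}$ and $\|A_k\|_q\le\St/\sqrt2$. On the other hand, the function $\cS_\lambda^{-1}(e^{-\lambda|t|}U)$ has norm $\sqrt2$ in $\X$, and its $L^q$ norm tends to $\St$ as $\lambda\to0$. Using it as a test function, we get $\liminf\|A_k\|_{p_k}\ge\St/\sqrt2$. Thus both $\|A_k\|_{p_k}$ and $\|A_k\|_q$ tend to $\St/\sqrt2$.

Choose $\phi^k$ with $\|\phi^k\|_{q'}=1$ and $\int A_k\overline{\phi^k}=\|A_k\|_q$. By \eqref{dual}, along a subsequence $\|\phi^k_s\|_2\to\St$ for almost every $s$. Fix two such values $s_1\ne s_2$, and let $f^j_k=\phi^k_{s_j}/\|\phi^k_{s_j}\|_2$. The functions $e^{is_jt}e^{it\Delta}f_k^j$ have $L^q$ norm at most $\St$, and their pairing with $\phi^k$ tends to $\St$. By the uniform convexity of $L^q$,
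\[
\sqrt2A_k-e^{is_jt}e^{it\Delta}f^j_k\to0\quad\text{in }L^q,\qquad j=1,2 .
\]

We apply Theorem \ref{gauss}(i) to $f^1_k$ and adjust the phase of $\gamma_k$. We obtain
\[
\sqrt2\,\cS_{\lambda_k}\gamma_kA_k-e^{i\lambda_ks_1t}U\to0,\qquad e^{i\mu_kt}U-e^{it\Delta}h_k\to0\qquad\text{in }L^q,
\]
where $\mu_k=\lambda_k(s_1-s_2)$ and $\|h_k\|_2=1$. Pairing the second relation with $e^{i\mu_kt}\beta(t)U$ shows that $|\int\beta(t)e^{-i\mu_kt}dt|\to1$. This forces $\mu_k\to0$. Hence $\lambda_k\to0$, and the first relation gives the claim.
\end{proof}

Let $\sigma$ be the reflection in the first coordinate. We write $A^s=sA+(1-s)A\circ\sigma$, and define $\ell=(\ell_1,\dots,\ell_d)$ by
\[
\ell_j(\psi):=\int\psi\,\beta(t)\,\overline{e^{it\Delta}(y_jG)}\,dy\,dt .
\]
This map is continuous on $L^2$ and on $L^q$, and it is covariant under $O(d)$. Also, $\ell_j(e^{it\Delta}h)=\int h\,y_jG\,dy$.

\begin{lem}\label{odd}
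Let $d\in\{1,2\}$, $p_k\uparrow q$ and $\lambda_k\to0$. Suppose that $\|A_k\|_\X=1$ and $\sqrt2\,\cS_{\lambda_k}A_k\to U$ in $L^q$. Let $\psi_k$ be odd in $y_1$, with $\|\psi_k\|_\X\le1$ and $\ell_1(\cS_{\lambda_k}\psi_k)=0$. Then
\[
\limsup_{k\to\infty}\int_0^1\cH^{p_k}_{A_k^s}(\psi_k)\,ds<(\St/\sqrt2)^q .
\]
\end{lem}

\begin{proof}
We pass to a subsequence that realizes the upper limit, and denote the action of $\cS_{\lambda_k}$ by a tilde. Write $\tilde\psi_k(t)=e^{it\Delta}f_k(t)$. By \eqref{ft},
\[
\|f_k(0)\|_2^2\le\tfrac12,\qquad\|f_k(t)-f_k(0)\|_2\le(\lambda_k|t|)^{1/2}.
\]
We may assume that $f_k(0)\rightharpoonup h$. By local smoothing \cite{CSa}, the map $f\mapsto e^{it\Delta}f$ is compact from $L^2(\R^d)$ to $L^2_{\rm loc}(\R^{d+1})$. Therefore $\tilde\psi_k\to e^{it\Delta}h$ in $L^2_{\rm loc}$, and weakly in $L^q$. The function $h$ is odd in $y_1$ and orthogonal to $y_1G$. So it satisfies all the orthogonality conditions of Theorem \ref{gauss}(ii), and $\|h\|_2^2\le\frac12$.

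Fix $s$ and a ball $\Omega$ in the dilated variables. We split the integral $\cH^{p_k}_{A^s_k}(\psi_k)$, whose integrand is nonnegative, into two parts.

The part corresponding to $\Omega$ equals $\lambda_k^{d(q-p_k)/4}\le1$ times the integral over $\Omega$ of the integrand of $\cH^{p_k}_{\tilde A^s_k}(\tilde\psi_k)$. This integrand is a quadratic form in $\tilde\psi_k$. Since $\tilde A_k^s\to U/\sqrt2$ in $L^q$, its coefficients converge in $L^{q/(q-2)}(\Omega)$. The products of components of $\tilde\psi_k$ converge weakly in $L^{q/2}(\Omega)$. So the upper limit of this part is at most $2^{1-q/2}\cH^q_U(e^{it\Delta}h)$.

For the other part we use H\"older's inequality in the original variables, together with $\|A_k^s\|_2\le1$ and $\|\psi_k\|_{p_k}\le C$. It is bounded by
\[
C\,\|\tilde A^s_k\|_{L^q(\R^N\setminus\Omega)}^{\theta_{p_k}(p_k-2)},
\]
whose limit tends to zero as $\Omega$ exhausts $\R^N$.

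The integrals are bounded uniformly in $s$ and $k$. Hence the upper limit in the statement is at most $2^{1-q/2}\cH^q_U(e^{it\Delta}h)$. This number is zero if $h=0$. Otherwise, by Theorem \ref{gauss}(ii), it is less than $2^{1-q/2}\St^q\|h\|_2^2\le2^{-q/2}\St^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ax}]
Suppose that the statement fails. Then there are exponents $p_k\uparrow q$, and for each $k$ a sequence of ground states with $\eps_n\to0$, none of which is axially symmetric. For fixed $k$, let $v_n$ be these functions normalized by $\|v_n\|_{(n)}=1$. We freely pass to subsequences and compose with isometries. By the proof of Theorem \ref{main}, $(v_n)$ has a profile $A_k$ which is a minimizer for $S_{p_k}$ of norm one. By Lemmas \ref{near} and \ref{sym} we may assume that
\begin{equation}\label{toU}
\sqrt2\,\cS_{\lambda_k}A_k\to U\quad\text{in }L^q,\qquad\lambda_k\to0 .
\end{equation}

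\emph{Step 1: choice of the axis.} For $z=a+ib\in\mathbb C^d$ with $|z|\le1$, put
\[
F_{k,n}(z):=\ell\Big(\cS_{\lambda_k}\cA_n\big(v_n\circ g_n^{\sqrt{\lambda_k}a,\;b/\sqrt{\lambda_k}}\big)\Big).
\]
These maps are continuous. By Lemma \ref{sym}, as $n\to\infty$ they converge uniformly to $F_k(z)=\ell(T_{a,b}\cS_{\lambda_k}A_k)$. By \eqref{toU}, $\sqrt2F_k$ converges uniformly to
\[
F(z)=\ell(T_{a,b}U)=-\tfrac12\,e^{ia\cdot b/2-|z|^2/4}\,z .
\]
We have $\re(F(z)\cdot\bar z)<0$ for $|z|=1$. By Brouwer's theorem, $F_{k,n}$ has a zero $z_{k,n}$ if $k$ is large and $n$ is large depending on $k$. We may assume that $z_{k,n}\to z_k$ as $n\to\infty$. Then $F_k(z_k)=0$, and $z_k\to0$ because $F$ vanishes only at the origin. We replace $v_n$ by its composition with the isometry corresponding to $z_{k,n}$. Then \eqref{toU} holds for the new profiles, and in addition
\begin{equation}\label{centre}
\ell(\cS_{\lambda_k}\cA_nv_n)=0 .
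\end{equation}

\emph{Step 2: the reflected difference.} Reflections generate $O(d)$, so some reflection in the variables $x'$ does not preserve $v_n$. After composing $v_n$ with an element of $O(d)$, we may assume that this reflection is $\sigma$. This does not affect \eqref{toU} or \eqref{centre}. Let
\[
\phi_n=\frac{v_n-v_n\circ\sigma}{\|v_n-v_n\circ\sigma\|_{(n)}},
\]
and let $\psi_k$ be the profile of a subsequence of $(\phi_n)$. Then $\psi_k$ is odd in $y_1$ and $\|\psi_k\|_\X\le1$. By \eqref{centre} and the covariance of $\ell$, we have $\ell_1(\cS_{\lambda_k}\psi_k)=0$.

Write $p=p_k$ and $V_n=\cR_nv_n$. Both $v_n$ and $v_n\circ\sigma$ are maximizers for $\Lambda_{\delta_n}$. We subtract their Euler--Lagrange equations and test with $\phi_n$, which gives
\[
[v_n]_p^p=(p-1)\int_0^1\!\!\int|V_n^s|^{p-2}(\cR_n\phi_n)^2\,dy\,dt\,ds .
\]
By \eqref{strong}, $V^s_n-W_nA_k^s\to0$ in $L^p$. By Lemma \ref{loc}(ii), $\cR_n\phi_n-W_n\psi_k\to0$ in $L^p_{\rm loc}$, and this difference is bounded in $L^p$. Since $|W_nA^s_k|\le\sqrt2|A_k^s|\in L^p$, we may replace $V_n^s$ by $W_nA^s_k$ and $\cR_n\phi_n$ by $W_n\psi_k$, with an error $o(1)$. We now let $n\to\infty$, use \eqref{avg} and the second derivative of \eqref{cos}, and divide by $\kappa_p$. The result is
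\[
\|A_k\|_{p_k}^{p_k}=\int_0^1\cH^{p_k}_{A^s_k}(\psi_k)\,ds .
\]
By Lemma \ref{near}, the left-hand side tends to $(\St/\sqrt2)^q$ as $k\to\infty$. This contradicts Lemma \ref{odd}.
\end{proof}

\begin{rem}
The restriction $N\le3$ enters only through Theorem \ref{gauss}, whose part (ii) holds in all dimensions \cite{GN}. Hence Theorem \ref{ax} extends to every dimension in which Gaussians are the only maximizers of the Strichartz inequality.
\end{rem}

\end{document}
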